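# Darboux's theorem for closed forms of higher degree

Claude

*Autonomous unpublished manuscript*

ABSTRACT: By Darboux's theorem, a closed 2-form of maximal rank in $n$ variables is locally a sum of $\lfloor n/2\rfloor$ terms $df\wedge dg$. We ask how many terms $df_1\wedge\dots\wedge df_k$ are needed for a closed $k$-form. For $2\le k\le n-4$ we prove that a general analytic germ needs exactly $\lceil \frac1n\binom nk\rceil$, and that $n-1$ more suffice for a general smooth germ. For $3\le k\le n-9$ we prove that every exact smooth $k$-form on a closed $n$-manifold is a sum of $(1+o(1))\frac1n\binom nk$ such terms. This determines asymptotically the least dimension of a universal space for closed $k$-forms.

## Introduction.

We start from the classical normal form for closed 2-forms.

**Theorem 0.1.** *(Darboux) A closed 2-form in $n$ variables which has maximal rank at a point can be written near that point as $df_1\wedge dg_1+\dots+df_s\wedge dg_s$, with $s=\lfloor n/2\rfloor$.*

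In higher degree one can still look for an expression

$$\omega=\sum_{i=1}^s df_{i1}\wedge\dots\wedge df_{ik}. \tag{$*$}$$

We call the least possible $s$ the *length* of $\omega$. The functions are required to be analytic or smooth, according to the category in which we work. Equivalently, $(*)$ says that $\omega$ is induced from the constant form $\beta_s=\sum_i dy_{i1}\wedge\dots\wedge dy_{ik}$ in $sk$ variables. The first question below is therefore the analogue, for exterior forms, of the local isometric embedding problem solved by Janet and Cartan ([J], [C]). The second is the analogue of the global problem of Nash ([N]).

**Question A.** *What is the length of a general germ of closed $k$-form in $n$ variables?*

**Question B.** *What is the largest length $S(n,k)$ of an exact smooth $k$-form on a closed $n$-manifold?*

Locally a closed form has a primitive in which $dx_n$ does not appear, so its length is at most $\binom{n-1}{k-1}$. A count of parameters (Lemma 1.2) gives a lower bound about $k$ times smaller:

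$$s_{n,k}:=\left\lceil \frac1k\binom{n-1}{k-1}\right\rceil=\left\lceil \frac1n\binom nk\right\rceil .$$

The general theory of maps inducing a given exterior form is due to Gromov ([G], 3.4.1). Lê ([L]) used it, with the forms $\beta_s$, to construct manifolds which are universal for closed integral $k$-forms, extending Tischler's theorem for $k=2$ ([T]). These are the closest earlier results. Gromov's regularity condition forces $sk\ge\binom n{k-1}$, which exceeds the count above by the factor $n/(n-k+1)$. As far as we know, neither question had been answered for $3\le k\le n-4$, even asymptotically.

Our first main result (Theorem 2.4) is that **for analytic forms the answer to Question A is exactly $s_{n,k}$, whenever $2\le k\le n-4$**. For instance, every real analytic closed $G_2$-structure is locally a sum of five terms, and in general not of four. For smooth forms the answer lies between $s_{n,k}$ and $s_{n,k}+n-1$ (Theorem 3.2).

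The Cauchy–Kovalevskaya scheme of Janet and Cartan reduces Theorem 2.4 to an interpolation problem for general linear spaces on a Grassmannian. We solve that problem in Theorem 2.1, by a specialization modelled on the Horace method and its differential version ([H], [AH]).

Our second main result (Theorem 3.4) is that

$$S(n,k)=(1+o(1))\,\frac1n\binom nk \qquad (n\to\infty),$$

uniformly for $3\le k\le n-9$. Consequently the least dimension of a universal space is asymptotic to $\binom{n-1}{k-1}$ (Corollary 3.5).

We do not obtain exact values in the smooth category. In the analytic category the degrees $k=n-3$ and $k=n-2$ are left open (see Remark 2.5).

## Section 1: Preliminaries and Notations.

Throughout, $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and $k\ge2$.

**1.1 Notations.**

(i) An *$s$-tuple* in a vector space $W$ is an element $\ell=(\ell_{ij})\in W^{sk}$, with $1\le i\le s$ and $1\le j\le k$. We set

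$$\Sigma(\ell)=\sum_i\ell_{i1}\wedge\dots\wedge\ell_{ik},\qquad \theta_{ij}(\ell)=(-1)^{j-1}\ell_{i1}\wedge\dots\wedge\widehat{\ell_{ij}}\wedge\dots\wedge\ell_{ik}.$$

The derivative of $\Sigma$ at $\ell$ is $\ell'\mapsto\sum\ell'_{ij}\wedge\theta_{ij}(\ell)$. For $v\in W^*$ we have $\iota_v\Sigma(\ell)=\sum\ell_{ij}(v)\theta_{ij}(\ell)$.

(ii) A tuple is *spanning* if the $\theta_{ij}(\ell)$ span $\Lambda^{k-1}W$. This condition is Zariski open, and it is preserved by surjections $W\to W'$. A tuple of linear forms on a real vector space is *elliptic* if its restriction to every hyperplane is spanning.

(iii) If $U\subset W$ has dimension $k$, we call $B(U)=\Lambda^{k-1}U$ a *block*. It has dimension $k$. A general $s$-tuple is spanning if and only if $s$ general blocks span $\Lambda^{k-1}W$, and this may be checked over $\mathbb C$.

(iv) If $V\subset W$ has dimension $k-1$, we write $[V]$ for the line $\Lambda^{k-1}V$. We put $T(V)=\Lambda^{k-2}V\wedge W$, which is the affine tangent space to the Grassmannian at $V$. It contains $B(U)$ for all $U\supset V$. Since the lines $[V]$ span $\Lambda^{k-1}W$, adding a general one to a proper subspace raises its dimension.

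All our lower bounds come from the following count. It applies in particular to $\beta_s$ with $s<s_{n,k}$.

**Lemma 1.2.** *Let $\Omega$ be a $k$-form on a smooth (or complex) manifold $Y$ of dimension $q<\binom{n-1}{k-1}$, and let $\omega_0\in\Lambda^k(\mathbb K^n)^*$. For $r\gg0$, almost every $r$-jet at $0$ of a closed $k$-form with value $\omega_0$ is not the jet of a form $f^*\Omega$.*

*Proof:* Consider the forms $\omega_0+d(\sum_I x_na_I\,dx_I)$. Here $I$ runs over the $(k-1)$-subsets of $\{1,\dots,n-1\}$, and the $a_I$ are polynomials of degree at most $r$ vanishing at $0$. Contraction with $\partial/\partial x_n$ recovers the $a_I$. So the jets in the statement form an affine space of dimension at least $\binom{n-1}{k-1}\left(\binom{n+r}n-1\right)$.

The $r$-jet of $f^*\Omega$ is a smooth function of the $(r+1)$-jet of $f$, which varies in a manifold of dimension $q\binom{n+r+1}n$. For $r\gg0$ this dimension is the smaller one. ∎

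The next lemma is the stationarity argument of [BC], which goes back to [Ad]. We include the proof.

**Lemma 1.3.** *Let $E$ be an irreducible complex representation of $GL(W)$, and let $X\subset E$ be a subspace of dimension $b>0$. Let $X_s$ be the sum of $s$ general translates of $X$, and put $d_s=\dim X_s-\dim X_{s-1}$. Then $d_{s+1}\le d_s$, with strict inequality if $0<d_s<b$. In particular:*

*a) if $\dim E-b(s-1)>\binom b2$, then $s$ general translates are independent;*

*b) $\lfloor \dim E/b\rfloor+b-1$ general translates span $E$.*

*Proof:* Put $K(g_1,\dots,g_{s-1})=X\cap\sum_{i<s}g_iX$. For general $g_i$ it has dimension $b-d_s$, so $d_{s+1}\le d_s$.

Suppose equality holds. Then for general $g_i$,

$$K(g_1,\dots,g_{s-1})=X\cap\sum_{i\le s}g_iX=K(g_2,\dots,g_s).$$

Iterating, $K$ has the same value at two independent general points, so it is generically constant. Hence a general $X_{s-1}$ contains all the translates of $K$. By irreducibility either $K=0$, that is $d_s=b$, or $X_{s-1}=E$ and $d_s=0$.

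Thus the increments add up to $\dim E$, and those strictly between $0$ and $b$ are distinct. This gives a) and b). ∎

**Lemma 1.4.** *Let $G$ be a complex affine space, and let $Z_0\subsetneq G^{s}$ be closed. Let $Z\subset G^{s+t}$ be a closed set, all of whose projections to $s$ of the factors lie in $Z_0$. Then $Z$ has codimension at least $t+1$.*

*Proof:* Let $(g_1,\dots,g_{s+t})$ be the generic point of a component of codimension at most $t$. For all but at most $t$ indices $i$, the point $g_i$ has transcendence degree $\dim G$ over $\mathbb C(g_1,\dots,g_{i-1})$. Any $s$ of these $g_i$ form a generic point of $G^s$, which does not lie in $Z_0$. ∎

We use Rado's theorem on independent transversals in its defect form.

**Proposition 1.5.** ([R], [P]) *Let $A,T_1,\dots,T_a$ be subspaces of a finite-dimensional vector space. Then*

$$\max_{y_j\in T_j}\dim\big(A+\langle y_1,\dots,y_a\rangle\big)=\min_{J\subset\{1,\dots,a\}}\Big(\dim\big(A+\sum_{j\in J}T_j\big)+a-|J|\Big).$$

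The last lemma is of Bertini type. It says that enlarging a general block to a tangent space gains at least two dimensions, whatever other subspace is present.

**Lemma 1.6.** *Let $W$ be a complex vector space of dimension at least $k$, and let $S\subset\Lambda^{k-1}W$ be any subspace. If $V\subset U$ is a general flag with dimensions $k-1$ and $k$, then*

$$\dim(S+T(V))\ge\min\{\dim(S+B(U))+2,\ \dim\Lambda^{k-1}W\}.$$

*Proof:* Let $\Lambda_V\subset\Lambda_U$ be the annihilators of $S+T(V)$ and of $S+B(U)$. We assume $\dim\Lambda_U/\Lambda_V\le1$ for a general flag, and we prove $\Lambda_V=0$.

Fix a general $V$, a basis $v_1,\dots,v_{k-1}$ of it, and a complement $C$. For $c\in C^{k-1}$, let $V(c)$ be spanned by the $v_i+c_i$. For $\lambda\in S^\perp$ put

$$F_\lambda(c)=\lambda\big((v_1+c_1)\wedge\dots\wedge(v_{k-1}+c_{k-1})\big).$$

Then $\lambda\in\Lambda_{V(c)}$ if and only if $F_\lambda$ and its differential vanish at $c$. The spaces $\Lambda_{V(c)}$ form a vector bundle near $c=0$. Let $\lambda(c)$ be a local section.

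Write $\partial_{i,u}$ for the derivative with respect to $c_i$ in the direction $u\in C$, and set

$$\mu_{i,u}=\partial_{i,u}\lambda(0),\qquad h_{ij}(u,u')=\partial_{i,u}\partial_{j,u'}F_{\lambda(0)}(0).$$

By the form of $F_\lambda$, the number $h_{ij}(u,u')$ is alternating in $(i,j)$ and also in $(u,u')$. Differentiating the equations satisfied by $\lambda(c)$ gives

$$F_{\mu_{i,u}}(0)=0,\qquad \partial_{j,u'}F_{\mu_{i,u}}(0)=-h_{ij}(u,u').$$

Taking $u'=u$ shows that $\mu_{i,u}\in\Lambda_U$ for $U=V+\langle u\rangle$. So, for general $u$, the functionals $\mu_{1,u},\dots,\mu_{k-1,u}$ span at most a line modulo $\Lambda_V$. The skew matrix $(h_{ij}(u,u'))_{i,j}$ then has rank at most one, hence it is zero.

It follows that all the $\mu_{i,u}$ lie in $\Lambda_V$. Thus the map $V\mapsto\Lambda_V$ has zero derivative at a general point, and it is generically constant. An element of its value kills $[V]$ for general $V$, so it is zero. ∎

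## 2. On Question A. The analytic case.

We first solve the interpolation problem.

**Theorem 2.1.** *Let $W$ be a complex vector space of dimension $m\ge k+3$. For every $s$, the span of $s$ general blocks in $\Lambda^{k-1}W$ has dimension $\min\{sk,\binom m{k-1}\}$.*

*Proof:* For $k=2$ the blocks are general planes in $W$, and the statement is clear. Let $k\ge3$. We argue by induction on $k$ and, for fixed $k$, on $m$.

Put $N=\binom m{k-1}=N_1+N_2$, where $N_1=\binom{m-1}{k-1}$ and $N_2=\binom{m-1}{k-2}$. It is enough to treat $s=\lfloor N/k\rfloor$ and $s=\lceil N/k\rceil$. By semicontinuity we only need one configuration with the stated dimension. Set

$$e=ks-N,\qquad s_2=\Big\lceil \frac{N_2}{k-1}\Big\rceil,\qquad \epsilon=(k-1)s_2-N_2,\qquad s_1=s-s_2 .$$

Then $|e|\le k-1$, $0\le\epsilon\le k-2$, and

$$D:=N_1-ks_1=s_2+\epsilon-e.$$

By Appendix, A.1, we have $s_1\ge k-1$ and $s_2\ge k$. We distinguish two cases:

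- *Case I:* $\epsilon=0$ or $e\ge\epsilon$;
- *Case II:* $\epsilon>0$ and $e<\epsilon$.

*Step 1. The specialization.* Write $W=W'\oplus\langle z\rangle$. Take $s_1$ spaces $U_1,\dots,U_{s_1}\subset W'$ of dimension $k$. For the other $s_2$ blocks take

$$V_0+\langle z+w\rangle,\quad V_1+\langle z\rangle,\quad\dots,\quad V_{s_2-1}+\langle z\rangle,$$

where $w\in W'$ and the $(k-1)$-dimensional spaces $V_j\subset W'$ are general.

In the quotient $\Lambda^{k-1}W/\Lambda^{k-1}W'\cong\Lambda^{k-2}W'$, these $s_2$ blocks have images $\Lambda^{k-2}V_j$. By induction on $k$ the images span the quotient, and those with $j\ge1$ are independent. Hence

$$\Phi=\Lambda^{k-2}V_0\cap\sum_{j\ge1}\Lambda^{k-2}V_j$$

has dimension $\epsilon$. For $\varphi\in\Phi$, the span of the blocks contains $(z+w)\wedge\varphi-z\wedge\varphi=w\wedge\varphi$. So it contains

$$R=\sum_iB(U_i)+\sum_{j\ge1}[V_j]+A\ \subset\ \Lambda^{k-1}W',\qquad\text{where } A=[V_0]+w\wedge\Phi .$$

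The space $A$ has dimension $\epsilon+1$, and it lies in the block $B_0=B(V_0+\langle w\rangle)$. It remains to choose the $U_i$ so that

$$\dim R\ge N_1+\min\{e,0\}. \tag{1}$$

From now on we work in $\Lambda^{k-1}W'$.

*Step 2. The blocks in $W'$.* We claim that in Case I the span of $s_1$ general blocks has dimension $\min\{ks_1,N_1\}$, and that in Case II $s_1+1$ general blocks are independent.

If $m\ge k+4$ this follows by induction on $m$, because $D>s_2\ge k$ in Case II. For $m=k+3$ it is proved in Appendix, A.2 and A.3.

*Step 3. Case I.* Take the $U_i$ general. The $s_2$ lines $[V_j]$ are general too, so

$$\dim R\ge\min\{N_1,\ ks_1+s_2\}=\min\{N_1,\ N_1+e-\epsilon\}.$$

This gives (1).

*Step 4. Case II: tangent vectors in place of points.* Now we need all of $A$. Since $A$ depends on the $V_j$, the lines $[V_j]$ are not general with respect to it. To recover some freedom, we let $k-1$ of the blocks pass through $k-1$ of these lines.

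For $1\le j\le k-1$ let $V_j\subset U_j$ be a general flag, and take all the other data general. The $V_j$ are still jointly general, and so are the $U_i$. Put

$$S=\sum_iB(U_i)+\sum_{j\ge k}[V_j],\qquad Q=\Lambda^{k-1}W'/S .$$

There are $s_2-k$ general lines in this sum. By Step 2,

$$q:=\dim Q=D-(s_2-k)=k+\epsilon-e>k,$$

and $B_0$ injects into $Q$.

For $J\subset\{1,\dots,k-1\}$, let $T_J$ be the image of $\sum_{j\in J}T(V_j)$ in $Q$. Each flag $V_j\subset U_j$ is general with respect to $B_0$, the other flags, the other blocks and the lines in $S$. Applying Lemma 1.6 to one flag at a time, we get, in $Q$,

$$\dim T_J\ge\min\{q,\,2|J|\},\qquad \dim(B_0+T_J)\ge\min\{q,\,k+2|J|\}. \tag{2}$$

Put $q'=q+\min\{e,0\}=\min\{q,k+\epsilon\}$. We claim that

$$\dim(A+T_J)\ge q'-(k-1)+|J|\qquad\text{for all }J. \tag{3}$$

The right side is at most $q$, and at most $\epsilon+1+|J|$. So if $|J|\ge\epsilon+1$, the first inequality of (2) gives (3). If $|J|\le\epsilon$ we use the second one. As $A$ has codimension $k-1-\epsilon$ in $B_0$, it gives

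$$\dim(A+T_J)\ge\min\{q-(k-1)+\epsilon,\ \epsilon+1+2|J|\},$$

and (3) follows again.

By Proposition 1.5 there are vectors $y_j\in T(V_j)$, for $1\le j\le k-1$, such that

$$\dim\big(S+A+\langle y_1,\dots,y_{k-1}\rangle\big)\ge N_1-q+q'=N_1+\min\{e,0\}. \tag{4}$$

*Step 5. Case II: conclusion.* Let $p_j$ generate $[V_j]$. Choose $\gamma_j\in\mathfrak{gl}(W')$ with $\gamma_jp_j=y_j$. Replace $U_j$ by $\exp(\tau\gamma_j)U_j$ for $j\le k-1$. We keep $w$ and all the $V_j$ fixed, so $A$ does not change.

For $\tau\ne0$ the new space $R$ contains $(\exp(\tau\gamma_j)p_j-p_j)/\tau$, which tends to $y_j$. Thus every vector of the space in (4) is a limit, as $\tau\to0$, of vectors of $R$. Hence (1) holds for small $\tau\neq 0$. ∎

We now pass to differential forms, following the scheme of [J] and [C].

**Lemma 2.2.** *Let $\omega$ be a closed analytic $k$-form near $0\in\mathbb K^n$. Suppose $\omega(0)=\Sigma(\ell)$, where the restriction of $\ell$ to $\{x_n=0\}$ is spanning. Then $\omega=\Sigma(df)$ near $0$, for analytic functions $f=(f_{ij})$ with $df(0)=\ell$.*

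*Proof:* We use induction on $n$, the case $n=0$ being trivial. Put $t=x_n$, and let $d'$ be the differential in the other variables. By 1.1 (ii) the induction hypothesis applies on $\{t=0\}$, and gives a solution $g$ there. Consider the Cauchy problem

$$\sum_{i,j}\frac{\partial f_{ij}}{\partial t}\,\theta_{ij}(d'f)=\iota_{\partial_t}\omega,\qquad f|_{t=0}=g. \tag{5}$$

Select indices $(i,j)$ for which the $\theta_{ij}(d'g(0))$ form a basis of $\Lambda^{k-1}(\mathbb K^{n-1})^*$. For the other indices prescribe $\partial f_{ij}/\partial t=\ell_{ij}(\partial_t)$. Then (5) expresses the remaining $t$-derivatives as analytic functions of $(x,d'f)$, and their values at the origin are the $\ell_{ij}(\partial_t)$. The Cauchy–Kovalevskaya theorem gives a solution $f$.

The form $\rho=\omega-\Sigma(df)$ is closed and satisfies $\iota_{\partial_t}\rho=0$, so it is independent of $t$. Its restriction to $\{t=0\}$ is zero, hence $\rho=0$. ∎

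**Lemma 2.3.** *Suppose that a general $s$-tuple in $(\mathbb K^{n-1})^*$ is spanning. Then the forms $\Sigma(\ell)$, with $\ell$ an $s$-tuple as in Lemma 2.2, are dense in $\Lambda^k(\mathbb K^n)^*$.*

*Proof:* We prove the same statement on $\mathbb K^j$, by induction on $j\le n$. It is trivial for $j<k$.

By 1.1 (ii), spanning tuples on $\mathbb K^{j-1}$ are dense among all tuples. By induction their sums are dense in $\Lambda^k(\mathbb K^{j-1})^*$. Let $\omega_0$ be a form on $\mathbb K^j$ whose restriction to $\mathbb K^{j-1}$ is $\Sigma(\ell')$, with $\ell'$ spanning. Choose scalars $c_{ab}$ with $\sum c_{ab}\theta_{ab}(\ell')=\iota_{\partial_j}\omega_0$. Then $\omega_0=\Sigma(\ell'+c\,dx_j)$. ∎

**Theorem 2.4.** *Let $2\le k\le n-4$. There is a proper algebraic subset $Z\subset\Lambda^k(\mathbb K^n)^*$ such that every germ at $0$ of a closed analytic $k$-form with $\omega(0)\notin Z$ has length at most $s_{n,k}$. For $r\gg0$ and almost every $r$-jet, the length is exactly $s_{n,k}$.*

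*Proof:* By Theorem 2.1 with $m=n-1$, a general $s_{n,k}$-tuple in $(\mathbb K^{n-1})^*$ is spanning. The dense set given by Lemma 2.3 is semialgebraic if $\mathbb K=\mathbb R$, and constructible if $\mathbb K=\mathbb C$. So its complement lies in a proper algebraic subset. Now apply Lemmas 2.2 and 1.2. ∎

**Remark 2.5.** a) Length is invariant under changes of coordinates. So the upper bound holds whenever $\omega(0)$ lies in an open $GL_n(\mathbb K)$-orbit. For $(n,k)=(7,3)$ this gives the statement on $G_2$-structures in the Introduction.

b) For $k=1,n-1,n$, a nonvanishing closed form classically has local length $1=s_{n,k}$. For $k=n-3$ and $k=n-2$ we can replace Theorem 2.1 by Lemma 1.3 b). This shows only that the general length lies between $s_{n,k}$ and $s_{n,k}+k-1$. Some restriction on $m$ is needed in Theorem 2.1, since any two blocks meet when $m=k+1$.

## 3. On Question B. Smooth forms.

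For elliptic tuples no loss of derivatives occurs, and the ordinary inverse function theorem is enough.

Let $M$ be a closed Riemannian $n$-manifold, and let $\alpha=(\alpha_{ij})$ be a tuple of smooth closed 1-forms on it. For functions $\phi=(\phi_{ij})$ put

$$L\phi=d\sum\phi_{ij}\theta_{ij}(\alpha)=\sum d\phi_{ij}\wedge\theta_{ij}(\alpha).$$

Let $K(\alpha)$ be the space of exact $k$-forms $\rho$ with $L^*\rho=0$. This condition means that $d^*\rho$ is pointwise orthogonal to all the $\theta_{ij}(\alpha)$. Fix an integer $t>n/2+1$, and let $H^t$ denote the Sobolev space.

**Lemma 3.1.** *Suppose that $\alpha$ is elliptic at every point. Then $K(\alpha)$ is a finite-dimensional space of smooth forms. If $K(\alpha)=0$, then for every smooth exact $k$-form $\eta$ which is small enough in $H^t$ there are smooth functions $\phi$ with*

$$\Sigma(\alpha+d\phi)=\Sigma(\alpha)+\eta.$$

*Proof:* By ellipticity, the symbol of $L$ at $\xi\ne0$ has image $\xi\wedge\Lambda^{k-1}$. This is the kernel of the symbol of $d$ on $k$-forms. Hence $P=LL^*+d^*d$ is a self-adjoint elliptic operator on $k$-forms. Its kernel contains $K(\alpha)$, which proves the first assertion.

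Let $E^t$ be the closed subspace of exact forms in $H^t$. The operator $P$ preserves both the exact forms and their orthogonal complement $\ker d^*$. So if $K(\alpha)=0$, then $P=LL^*:E^{t+2}\to E^t$ is an isomorphism.

Since $H^t$ is an algebra,

$$\Psi(\rho)=\Sigma(\alpha+dL^*\rho)-\Sigma(\alpha)$$

defines a continuous polynomial map $E^{t+2}\to E^t$. Its derivative at $0$ is $LL^*$. The inverse function theorem gives a small $\rho$ with $\Psi(\rho)=\eta$.

This $\rho$ is of class $C^3$ and solves the second order system $\Psi(\rho)+d^*d\rho=\eta$. As $\rho$ is small in $C^2$, the linearization of the system at $\rho$ is elliptic. So $\rho$ is smooth by elliptic regularity ([M], Chapter 6). Take $\phi=L^*\rho$. ∎

**Theorem 3.2.** *Let $2\le k\le n-4$. There is a proper algebraic subset $Z\subset\Lambda^k(\mathbb R^n)^*$ such that every germ at $0$ of a closed smooth $k$-form with $\omega(0)\notin Z$ has length at most $s_{n,k}+n-1$.*

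*Proof:* Let $s=s_{n,k}+n-1$. By Theorem 2.1 and Lemma 1.4, the $s$-tuples which are not spanning on a given hyperplane have codimension at least $n$. Hyperplanes depend on $n-1$ parameters, so elliptic tuples are dense. By Lemma 2.3 their sums form a dense semialgebraic set. We may therefore assume $\omega(0)=\Sigma(\ell)$ with $\ell$ elliptic.

Regard $\ell$ as a tuple of constant 1-forms on a flat torus. An exact form has no constant Fourier mode, and ellipticity shows that $L^*$ is injective on the exact forms in every other mode. So $K(\ell)=0$.

Let $\omega_\delta$ be the pull-back of $\delta^{-k}\omega$ under $x\mapsto\delta x$. The Poincaré homotopy formula gives $\omega_\delta-\omega(0)=d\gamma_\delta$ on a fixed small ball, with $\gamma_\delta\to0$ in $C^\infty$ as $\delta\to0$. Let $\chi$ be a function supported in that ball and equal to $1$ near $0$. For small $\delta$, Lemma 3.1 applies to $\eta=d(\chi\gamma_\delta)$. Hence $\omega_\delta$ has length at most $s$ near $0$, and so has $\omega$. ∎

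For the global problem we perturb an elliptic representation of the zero form. It will be assembled from the following tuples, which use the constant weight codes of Graham and Sloane ([GS]).

**Lemma 3.3.** *Let $h>k$ and $u=k(h-k)+1$. There are an integer $p$ with*

$$\frac1h\binom hk\le p\le\frac1{h-k}\binom h{k+1},$$

*and a $(p+u)$-tuple $\nu$ in $\mathbb R^h$, such that $\Sigma(\nu)=0$ and the $\theta_{ij}(\nu)$ span a space of dimension at least $kp$.*

*Proof:* Sort the $k$-subsets $I$ of $\{1,\dots,h\}$ by the residue modulo $h$ of the sum $\sigma(I)$ of their elements. Let $\mathcal P$ be a largest class and $p=|\mathcal P|$; this gives the lower bound. Two members of $\mathcal P$ never share $k-1$ elements. So a $(k+1)$-set contains at most one member, which gives the upper bound.

Let $e_1,\dots,e_h$ be a basis of $\mathbb R^h$, and put $v_j(\tau)=\sum_a a^j\tau^ae_a$. Then

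$$v_0(\tau)\wedge\dots\wedge v_{k-1}(\tau)=\sum_I\Delta(I)\,\tau^{\sigma(I)}e_I,$$

where $\Delta(I)\ne0$ is a Vandermonde determinant. The exponents run over $u$ consecutive integers. By Lagrange interpolation, $\sum_{I\in\mathcal P}\Delta(I)e_I$ is a real linear combination of $u$ values of the left side.

This relation among $p+u$ decomposable vectors defines $\nu$. The terms $\Delta(I)e_I$ contribute nonzero multiples of $kp$ distinct basis vectors to the $\theta_{ij}(\nu)$. ∎

**Theorem 3.4.** *Let $k<h<n$, and let $p,u$ be as in Lemma 3.3. Then*

$$\frac1n\binom nk\ \le\ S(n,k)\ \le\ \Big(1+\frac up\Big)\Big(\frac1n\binom nk+kp^2+2np\Big).$$

*In particular $S(n,k)=(1+o(1))\frac1n\binom nk$ as $n\to\infty$, uniformly for $3\le k\le n-9$.*

*Proof:* Every germ of closed form extends to an exact form on the whole manifold. So the lower bound follows from Lemma 1.2. For the upper bound, let $M\subset\mathbb R^{2n+1}$ be a closed $n$-manifold.

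*Step 1. An elliptic representation of zero.* Put

$$b_0=\Big\lfloor\frac1{kp}\binom{n-1}{k-1}\Big\rfloor+kp-1,\qquad b=b_0+2n-1 .$$

Let $W$ be a real vector space of dimension $n-1$. By Lemma 1.3 b), the images of $\nu$ under $b_0$ general linear maps $\mathbb R^h\to W$ together form a spanning tuple. By Lemma 1.4, the collections of $b$ maps for which this fails form an algebraic set of codimension at least $2n$.

Now take $b$ linear maps $\mathbb R^h\to(\mathbb R^{2n+1})^*$. The images of $\nu$ form a tuple $f$ of linear functions, with $\Sigma(df)=0$. For each tangent hyperplane $H$ of $M$, restriction maps our space of choices onto $\mathrm{Hom}(\mathbb R^h,H^*)^b$. The hyperplanes $H$ form a manifold of dimension $2n-1$. Hence, for almost every choice, $df$ is elliptic at all points of $M$.

*Step 2. Removing the cokernel.* The space $d^*K(df)$ is finite-dimensional, and each nonzero element is nonzero on an open set. So we can choose successively finitely many distinct points $x_a$, and decomposable $(k-1)$-covectors $\zeta_a$ at these points, such that no nonzero element is orthogonal to all the $\zeta_a$.

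Choose functions $g_1,\dots,g_{k-1}$ with $dg_1\wedge\dots\wedge dg_{k-1}=\zeta_a$ at each $x_a$. Adjoin the row $(g_1,\dots,g_{k-1},0)$ to $f$. The new tuple $df$ is still elliptic and still has sum zero. One of its $\theta_{ij}$ is $\pm dg_1\wedge\dots\wedge dg_{k-1}$, and $d^*$ is injective on exact forms. So now $K(df)=0$.

*Step 3. Conclusion.* Let $\omega$ be exact. For small $\delta>0$, Lemma 3.1 writes $\delta\omega$ in the form $(*)$ with $(p+u)b+1$ terms. Dividing the functions $f_{i1}$ by $\delta$, we get $\omega$. This number of terms is at most the stated bound. The asymptotic statement is checked in Appendix, A.4. ∎

Following [L], consider a manifold $Y$ with a closed $k$-form $\Omega$ of integral class. Call it *$(n,k)$-universal* if every closed $k$-form of integral class on a closed $n$-manifold is the pull-back of $\Omega$ under an embedding.

**Corollary 3.5.** *For $3\le k\le n-9$, the least dimension of an $(n,k)$-universal manifold is $(1+o(1))\binom{n-1}{k-1}$, uniformly as $n\to\infty$.*

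*Proof:* The lower bound is Lemma 1.2.

The Eilenberg–MacLane space $K(\mathbb Z,k)$ has a model with finite skeleta. Its $n$-skeleton is homotopy equivalent to an open set $Y_0\subset\mathbb R^{2n+1}$. Let $\Omega_0$ be a closed form on $Y_0$ representing the fundamental class.

If $\omega$ is closed and integral on $M$, there is a map $g:M\to Y_0$ with $[\omega]=g^*[\Omega_0]$. By general position we may take $g$ to be an embedding. The form $\omega-g^*\Omega_0$ is exact, so it is induced from $\beta_s$ with $s=S(n,k)$. Thus $(Y_0\times\mathbb R^{ks},\ \Omega_0+\beta_s)$ is universal. Its dimension is $kS(n,k)+2n+1$, and Theorem 3.4 finishes the proof. ∎

## APPENDIX: Calculations

In A.1–A.3 the notations are those of the proof of Theorem 2.1, with $k\ge3$ and $m\ge k+3$.

**A.1** We check that $s_2\ge k$ and $s_1\ge k-1$.

From $N_2\ge\binom{k+2}4$ we get

$$s_2\ge \frac{k(k+1)(k+2)}{24}. \tag{6}$$

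The right side is at least $k$ for $k\ge4$. For $k=3$ it equals $5/2$, so $s_2\ge3$.

Since $N_2=N_1(k-1)/(m-k+1)$, we have $s_1>y-2$, where

$$y=\frac Nk-\frac{N_2}{k-1}=\frac{N_1}k\cdot\frac{m-k}{m-k+1}.$$

So it suffices to have $y\ge k$. The number $y$ increases with $m$. For $m=k+3$ it equals $(k+1)(k+2)/8$, which is at least $k$ when $k\ge5$. For $(k,m)=(3,7)$ and $(4,8)$ it equals $4$ and $7$. The two remaining pairs, $(3,6)$ and $(4,7)$, appear in the table below.

**A.2** We check Step 2 for $m=k+3$. By Lemma 1.3 a), it suffices to have

$$D+k>\binom k2\ \text{ in Case I},\qquad D>\binom k2\ \text{ in Case II}.$$

In both cases the left side exceeds $s_2$. For $k\ge7$, inequality (6) gives $s_2\ge\binom k2$, because

$$(k+1)(k+2)-12(k-1)=(k-2)(k-7)\ge0 .$$

The other values of $k$ are as follows.

| $k$ | $m$ | $N_1$ | $N_2$ | $s$ | $s_2$ | $\epsilon$ | $s_1$ | $D$ | Case |
|---|---|---|---|---|---|---|---|---|---|
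| 3 | 6 | 10 | 5 | 5 | 3 | 1 | 2 | 4 | II |
| 4 | 7 | 20 | 15 | 8 | 5 | 0 | 3 | 8 | I |
| 4 | 7 | 20 | 15 | 9 | 5 | 0 | 4 | 4 | I |
| 5 | 8 | 35 | 35 | 14 | 9 | 1 | 5 | 10 | II |
| 6 | 9 | 56 | 70 | 21 | 14 | 0 | 7 | 14 | I |

The required inequality holds in every row except the one with $k=5$.

**A.3** For $k=5$ we show directly that six general blocks in $\Lambda^4\mathbb C^7$ are independent. If they were not, then by Lemma 1.3 eight general blocks would span at most $25+4+3+2=34$ dimensions. So it is enough to find eight blocks which span all $35$.

Write $\mathbb C^7=\mathbb C^6\oplus\langle z\rangle$. Take two distinct hyperplanes $U_1,U_2\subset\mathbb C^6$, and six spaces $V_j+\langle z\rangle$ with $V_j\subset\mathbb C^6$ general of dimension $4$.

The six spaces $\Lambda^3V_j$ span $\Lambda^3\mathbb C^6$. Indeed, this already holds for the coordinate subspaces complementary to the pairs $12,13,23,45,46,56$, since every triple in $\{1,\dots,6\}$ is disjoint from one of these pairs.

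Finally, $B(U_1)+B(U_2)$ has dimension $9$. Together with the six general lines $[V_j]$ it fills the $15$-dimensional space $\Lambda^4\mathbb C^6$.

**A.4** We deduce the asymptotic statement of Theorem 3.4. Passing to subsequences, we may assume that $k$ is constant or that $k\to\infty$.

Let $k\ge3$ be constant, and fix $h$. Then $kp^2+2np=O(n)$, while $\frac1n\binom nk$ grows at least like $n^2$. So the upper limit of $nS(n,k)/\binom nk$ is at most

$$1+\frac up\le1+\frac{kh^2}{\binom hk}.$$

This tends to $1$ as $h\to\infty$.

Let $k\to\infty$ with $k\le n-9$, and take $h=k+4$. By Lemma 3.3, $p$ has order $k^3$ and $u=4k+1$. Hence $u/p\to0$ and $kp^2+2np=O(n^7)$. For $9\le k\le n-9$ we have $\frac1n\binom nk\ge\frac1n\binom n9$, which has order $n^8$. The statement follows.
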